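\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RMT}{\mathrm{RMT}}

\title{Deviations from the Berry--Robnik Distribution without an
Independence Hypothesis: Nearly Rational Rectangular Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makino and Tasaki showed that accumulation inside independent spectral
components deforms the Berry--Robnik distribution through an undetermined
function $\bar\mu$. We prove their formula for a deterministic spectrum,
assuming no independence, and we compute $\bar\mu$. For a rectangular
billiard whose side ratio is at distance of order $\epsilon$ from a fixed
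rational, the cumulative spacing distribution near energy $X$ tends to
$1-\kappa e^{-\kappa S}$. Here $\kappa$ rises from $0$ to $1$ along a
Gaussian profile as $|\epsilon|X$ crosses $(\log X)^{\log 2}$. For most
sizes of the rectangle, its gap function also factorizes from that of any
other given spectrum. For a topologically generic rectangle, each of these
laws, including the Poisson law, is attained along a sequence of energies.
\end{abstract}

\noindent\textbf{Keywords:} level spacing statistics, Berry--Robnik
distribution, spectral accumulation, rectangular billiard

\section{Introduction}

In a bounded quantum system with two degrees of freedom, the fluctuations of
the unfolded energy levels are believed to be fixed by the classical motion.
Integrable motion should produce Poisson statistics \cite{BT}, and chaotic
motion those of random matrix theory (RMT) \cite{BGS}. When tori and chaos
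coexist, Berry and Robnik \cite{BR} proposed that each invariant region of
phase space contributes its own subsequence of levels, and that these
subsequences are statistically independent.

Let $E(S)$ be the probability that a randomly placed interval of length $S$
is free of levels, and let $M(S)=1+dE/dS$ be the cumulative spacing
distribution. Under independence, $E$ is the product of the gap functions of
the subsequences. Berry and Robnik added two surmises.
\begin{itemize}
\item Surmise (i): a chaotic region of Liouville measure $\rho_j'$ has the
random matrix gap function $E_j^{\RMT}(S;\rho_j')$.
\item Surmise (ii): the regular region, of measure $\rho_0$, has the gap
function $e^{-\rho_0S}$.
\end{itemize}
Makino and Tasaki \cite{MT} dropped surmise (ii). They split the regular
spectrum into many independent components, subject to two assumptions.
\begin{itemize}
\item Assumption (1): the largest weight of a component tends to zero.
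\item Assumption (2): the weighted mean of the cumulative spacing
distributions of the components tends to a function $\bar\mu(S)$.
\end{itemize}
Their result is the limit law
\begin{equation}\label{MT}
M_{\bar\mu}(S)=1+\frac{d}{dS}\Big[\exp\Big(-\rho_0\int_0^S
[1-\bar\mu(\sigma)]\,d\sigma\Big)\prod_jE_j^{\RMT}(S;\rho_j')\Big].
\end{equation}
They distinguished Cases 1, 2 and 3 according as $\bar\mu(+\infty)$ is $0$,
lies in $(0,1)$, or is $1$. Only Case 1 is the Berry--Robnik distribution.
As a possible source of accumulation they named the rectangular billiard
with nearly rational side ratio.

The theory was later extended to the number variance and to the full
counting statistics, and was compared numerically with rectangular billiards
\cite{MT2,MMT,MM}. Independence remains a hypothesis in these works. The
square billiard belongs to Case 3, because its degeneracies grow without
bound \cite{CK,MMT}. For irrational rectangles and flat tori, the rigorous
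results concern correlations of low order. The pair correlation is
Poissonian for almost all tori \cite{Sarnak} and under a Diophantine
condition \cite{EMM}, and the triple correlation is known in an averaged
sense \cite{ABR}; see \cite{KMW} for three dimensions. These results do not
determine the spacing distribution. More is known for sequences modulo one
\cite{RSZ,LRT}. To our knowledge, no nondegenerate limit of the spacing
distribution has been proved for the spectrum of a rectangle, even along a
subsequence.

In this paper we derive (\ref{MT}) for nearly rational rectangles. Fix
coprime positive integers $a,b$, and consider the unfolded Dirichlet levels
\begin{equation}
\{e_i\}=\Big\{\frac{\pi}{4\sqrt\alpha}(m^2+\alpha n^2):m,n\ge1\Big\},
\qquad \alpha=\frac{a^2}{b^2}(1+\epsilon),
\end{equation}
counted with multiplicity. Let $E_X$ and $M_X$ be the gap function and the
cumulative spacing distribution in the window $(X,2X]$. Put
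\begin{equation}
L=\log\log X,\qquad \tau=|\epsilon|X,\qquad
t=\frac{\log_2\tau-L}{\sqrt L},
\end{equation}
where $\log_2$ is the logarithm to base 2. Thus $t=0$ means
$\tau=(\log X)^{\log2}$. We let $X\to\infty$, with $\epsilon=\epsilon(X)$
chosen so that
\begin{equation}\label{regime}
t\to t_0\in[-\infty,+\infty],\qquad \tau\le(\log X)^{\log 2+o(1)},
\end{equation}
and we set
\begin{equation}\label{kappa}
\kappa=\Phi(t_0)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{t_0}e^{-s^2/2}\,ds .
\end{equation}

\begin{theorem}\label{th1}
Assume (\ref{regime}). Let $x$ be uniform in $(X,2X]$ and let $U$ be a finite
union of bounded intervals. The number of levels $e_i$ in $x+U$ converges in
law to a Poisson variable of mean $\kappa|U|$. For every $S>0$,
\begin{equation}\label{main}
E_X(S)\to e^{-\kappa S},\qquad M_X(S)\to1-\kappa e^{-\kappa S}.
\end{equation}
\end{theorem}

There is no average over $\epsilon$ in this theorem. For a mixed system, take
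a billiard made of the rectangle and of a second, arbitrary chamber separated
from it by a wall. Let $\{\tilde e_i\}$ be the unfolded levels of the second
chamber, and let $\rho_0$ be the area fraction of the rectangle.

\begin{theorem}\label{th2}
Assume (\ref{regime}). Let $\{\tilde e_i\}$ be any sequence of positive
numbers with $\#\{\tilde e_i\le x\}\sim x$, and let $\tilde E_X$ be its gap
function in $(X,2X]$. Let $E_X^{\rm tot}$ and $M_X^{\rm tot}$ refer to the
spectrum $\{e_i/\rho_0\}\cup\{\tilde e_i/(1-\rho_0)\}$ in the window
$(1-\rho_0)^{-1}(X,2X]$. For every $S>0$,
\begin{equation}\label{factor}
E_X^{\rm tot}(S)-e^{-\kappa\rho_0S}\,\tilde E_X\big((1-\rho_0)S\big)\to0
\end{equation}
in Lebesgue measure with respect to $\rho_0\in(0,1)$. If the second chamber
obeys surmise (i), in the sense that
$\tilde E_X((1-\rho_0)S)\to\prod_jE_j^{\RMT}(S;\rho_j')$ for all $S$, then,
again in measure,
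\begin{equation}\label{mixed}
M_X^{\rm tot}(S)\to1+\frac{d}{dS}\Big[e^{-\kappa\rho_0S}
\prod_jE_j^{\RMT}(S;\rho_j')\Big].
\end{equation}
\end{theorem}

Equation (\ref{mixed}) is (\ref{MT}) with $\bar\mu(S)=1-\Phi(t_0)$ for all
$S>0$. Neither the independence of the regular components, nor their
independence from the second chamber, nor Assumptions (1) and (2) is assumed.

Two arithmetic works are close to our method. Kurlberg and Lester \cite{KL}
proved Poisson spacings for the lattice points on a single typical circle,
and we use their description of the angles as signed sums of prime angles.
Sun \cite{Sun} found a Gaussian transition for short sums of divisor
functions, which is the counterpart of Lemmas \ref{L1} and \ref{L3} below.
The main new step is Lemma \ref{L6}, which shows that different circles
behave independently.

Section 2.1 proves the two theorems. Section 2.2 identifies the three cases
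and draws a consequence for fixed rectangles.

\section{Limiting level spacing distribution}

\subsection{Derivation of the limit law}

Implied constants may depend on $a,b,U$ and on parameters declared fixed. We
write $e(x)=e^{2\pi ix}$, $(n)_j=n(n-1)\cdots(n-j+1)$ and
$\T=\mathbb R/2\pi\Z$. The letter $\varpi$ denotes a Gaussian prime, and
$r(k)$ is the number of Gaussian integers of norm $k$. Besides Mertens'
estimates and standard bounds for the divisor function, we quote four
results.
\begin{itemize}
\item[(K)] The number of $\varpi$ with $|\varpi|^2\le Y$ and argument in an
arc of length $\Delta$ is
$(2\Delta/\pi)\,\mathrm{Li}(Y)+O(Ye^{-c\sqrt{\log Y}})$, with an absolute
$c>0$ \cite{Kub}.
\item[(W)] The Kloosterman sum satisfies
$|\mathrm{Kl}(m,n;Q)|\le Q^{1/2+o(1)}(m,n,Q)^{1/2}$
\cite[Cor.~11.12]{IK}.
\item[(H)] If $f$ is multiplicative and $0\le f\le1$, then
$\sum_{k\le Y}f(k)\ll (Y/\log Y)\exp\sum_{p\le Y}f(p)/p$
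\cite[Chap.~0]{HT}.
\item[(E)] If $c_1,\dots,c_{2m}$ are nonzero reals, at most $\binom{2m}{m}$
choices of signs give $\sum\pm c_i=0$ \cite{Erdos}.
\end{itemize}

\subsubsection{Sparse and dense shells}

Exchanging the two sides if necessary, we assume $\epsilon\ge0$. Put $q=ab$,
$\bar n=\pi/(4q)$ and $\Lambda=b\Z+ia\Z$. This lattice has index $q$ in
$\Z[i]$ and contains $q\Z[i]$. Up to a common factor $\bar n(1+o(1))$, the
levels $e_i$ are
\begin{equation}
\lambda(z)=k+\epsilon k\sin^2(\arg z),\qquad k=|z|^2,
\end{equation}
with $z\in\Lambda$ in the open first quadrant. Multiplying $X$ by a bounded
factor does not affect (\ref{regime}). We therefore work with the
$\lambda(z)$, and must obtain the Poisson law of mean
$\Theta=\kappa\bar n|U|$. The mean number of levels in $x+U$ is $O(|U|)$, so
we may assume that $U$ has rational endpoints.

The $\nu_k$ levels with $|z|^2=k$ form the \emph{shell} $k$. Only shells with
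$X<k\le2X$ will be considered, since the others affect a set of $x$ of measure
$O(1+\tau)$. The shell $k$ lies in $[k,k+2\tau]$. ``Almost all levels'' means
all but $o(X)$. Set
\[
P=\exp(L^3),\qquad
\mathcal P=\{p\equiv1\ (\mathrm{mod}\ 4):P<p\le X^{1/L}\},\qquad
\ell=\sum_{p\in\mathcal P}\frac2p=L+O(\log L).
\]
By (K), for $Y\ge P$ and $\Delta\ge(\log X)^{-4}$,
\begin{equation}\label{sector}
\#\{\varpi:|\varpi|^2\le Y,\ \arg\varpi\text{ in a given arc of length }
\Delta\}\ll\Delta Y/\log Y .
\end{equation}
Let $\omega(k)$ be the number of primes of $\mathcal P$ that divide $k$. Let
$\Omega(z)$ be the number of Gaussian prime factors of $z$, with
multiplicity. It depends only on $k=|z|^2$ and is also written $\Omega(k)$.
The $Y$-smooth part of $k$ is its largest divisor with no prime factor above
$Y$.

Let $u\le L$ be an integer that tends to infinity slowly; it is chosen in
\S\ref{indep}. A nonempty shell is \emph{typical} if
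\begin{itemize}
\item[(T1)] $p^2\nmid k$ for all $p>P$;
\item[(T2)] $|\omega(k)-L|\le L^{2/3}$ and $\Omega(k)\le\omega(k)+L^{1/5}$;
\item[(T3)] the $P$-smooth part of $k$ is at most $P^L$, and its
$X^{1/u}$-smooth part is at most $X^{1/\sqrt u}$.
\end{itemize}
A shell is \emph{sparse} if it is typical and
$\omega(k)\le\log_2\tau-L^{1/4}$. It is \emph{dense} if
$\nu_k\ge L(1+\tau)$. A typical $k$ is not a square, so exactly $4\nu_k$
points of $\Lambda$ have norm $k$. On a sparse shell,
\begin{equation}\label{sparse}
\nu_k\le r(k)/4\le2^{\Omega(k)}\le\tau L^{-10}.
\end{equation}

\begin{lemma}\label{L1}
The sparse shells carry $(\kappa\bar n+o(1))X$ levels. Almost all other
levels lie on dense shells.
\end{lemma}

\begin{proof}
Choose $z\in\Lambda$ uniformly with $X<|z|^2\le2X$. Any Gaussian integer $d$
divides $z$ with probability $O(|d|^{-2})$. Hence (T1) fails with probability
$O(1/P)$, the mean of $\Omega-\omega$ is $O(\log L)$, and the logarithm of
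the $Y$-smooth part has mean $O(\log Y)$. By Markov's inequality, (T3) and
the second half of (T2) hold with probability $1-o(1)$.

We now use the moment proof of the Erd\H{o}s--Kac theorem. If $d$ is prime to
$q$, it divides $z$ with probability $|d|^{-2}+O(X^{-1/2})$. Under (T1), each
prime counted by $\omega$ is the norm of exactly one prime factor of $z$.
Summing over products $d$ of $i$ primes with distinct norms in $\mathcal P$
shows that the mean of $(\omega)_i$ is $\ell^i+O(P^{-1/2})$, for each fixed
$i$. A Poisson variable of mean $\ell$ has factorial moments $\ell^i$, and
the moments of $(\omega-\ell)/\sqrt\ell$ are combinations of factorial
moments with coefficients $L^{O(1)}$. So $(\omega-L)/\sqrt L$ is
asymptotically standard normal. This gives the rest of (T2) and the first
assertion.

It also shows that almost all remaining levels lie on typical shells with
$r(k)\ge2^{\omega(k)}\ge(1+\tau)2^{L^{1/4}}$. If such a shell is not dense,
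then $\nu_k\le L2^{-L^{1/4}}r(k)$. These bounds sum to $o(X)$.
\end{proof}

There are $O(X/(L(1+\tau)))$ dense shells, and each meets $x+U$ for a set of
$x$ of measure $O(1+\tau)$. Thus, with probability $1-o(1)$, \emph{every level
in $x+U$ belongs to a sparse shell}. If $t_0=-\infty$, the count is therefore
zero with probability $1-o(1)$, as claimed. Until the Poisson limit is proved
we assume $t_0>-\infty$. Then $\tau=(\log X)^{\log2+o(1)}$, and we put
$H=\lfloor\tau/L^2\rfloor$.

\subsubsection{Local density of the sparse shells}

We need Lemma \ref{L1} in intervals of length $H$. The input is a count of
pairs, obtained by Estermann's classical method of Kloosterman sums. Let
$\Psi(h)=(1-|h|/H)_+$ for $h\ne0$, and $\Psi(0)=0$.

\begin{lemma}\label{L2}
Let $dd'$ be a product of a bounded number of Gaussian primes with distinct
norms in $\mathcal P$. Then
\begin{equation}\label{pairs}
\sum_{\substack{z,z'\in\Lambda,\ d\mid z,\ d'\mid z'\\X<|z|^2\le2X}}
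\Psi(|z'|^2-|z|^2)=\frac{\pi^2XH}{q^2|dd'|^2}
\Big(1+O\Big(\frac{\log H}{H}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $w=z'-z=A+iC$ and $z'+z=B+iD$, so that
\[
h=|z'|^2-|z|^2=AB+CD .
\]
The admissible quadruples form a union of classes modulo
$R=2q|dd'|^2=X^{o(1)}$. Errors of size $X^{1-c}$ with fixed $c>0$ are
negligible.

\emph{Smoothing.} Let $\eta=1/100$. Replace the condition on $|z|^2$ by the
weight $W=W_1(|z|^2)W_2(C)$. Here $W_1$ is the indicator of $(X,2X]$ smoothed
on the scale $X^{1-\eta}$. The function $W_2$ is $0$ for
$|C|\le X^{1/2-\eta}$, is $1$ for $|C|\ge2X^{1/2-\eta}$, and is smooth on
that scale. The change costs $X^{1-\eta+o(1)}$. Indeed
$r(k)\le X^{o(1)}$, and given $C,D,h$ there are $X^{o(1)}$ pairs $(A,B)$
unless $CD=h$. That case contributes $X^{1/2+o(1)}$.

\emph{Poisson summation.} Fix $h$, $C$ and the classes $A_0,B_0,D_0$ of
$A,B,D$ modulo $R$. Put $Q=R|C|$ and $h'=h-CD_0$. We sum $W$, with
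$D=(h-AB)/C$, over the $(A,B)\equiv(A_0,B_0)$ (mod $R$) with $AB\equiv h'$
(mod $Q$). As a function of $(A,B)$, the weight is supported in
$|A|,|B|\ll\sqrt X$, and its derivatives of order $i$ are
$O(X^{i(2\eta-1/2)})$. Apply Poisson summation modulo $Q$. Only frequencies
$|s_1|,|s_2|\le QX^{3\eta-1/2}$ matter, and each has coefficient $O(X/Q^2)$.

Detect the classes modulo $R$ by additive characters. The complete sum at
$(s_1,s_2)$ is then bounded by the maximum, over $s_i'\equiv s_i$ (mod $C$),
of the modulus of
\[
\sum_{AB\equiv h'\,(Q)}e\Big(\frac{s_1'A+s_2'B}{Q}\Big)
=\sum_{g\mid(h',s_2',Q)}g\,\mathrm{Kl}\Big(s_1',\frac{s_2'h'}{g^2};
\frac Qg\Big).
\]
The identity follows by sorting $A$ according to $g=(A,Q)$. We have
$(h',Q)\le R|h|$, and $(s_2',Q)\le R|s_2|$ if $s_2\ne0$. By (W), the sum is
then at most $X^{1/4+o(1)}|s_2|^{1/2}$. After summation over $C$, $h$ and
the classes, the terms with $s_2\ne0$ contribute $O(X^{3/4+8\eta})$.

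\emph{The terms $s_2=0$.} For each $w$ and $h$, these terms replace the sum
over the line $\{z:|z+w|^2-|z|^2=h\}$ by the integral along it, times the
density of admissible points on it. For $w\in\Lambda$, the admissible $z$ form
a coset of $\Lambda\cap dd'\Z[i]$, of covolume $q|dd'|^2$. On this coset $h$
runs through a progression $h_w+g_w\Z$, and consecutive lines are
$g_w/(2|w|)$ apart. The contribution is thus
\begin{equation}\label{zero}
\frac1{q|dd'|^2}\sum_{w\in\Lambda}\ \sum_{h\equiv h_w\,(g_w)}
g_w\Psi(h)J(w,h),\qquad J(w,h)=\frac1{2|w|}\int_{\rm line}W\,ds .
\end{equation}
Here $J\ll\sqrt X/|w|$, and $J=0$ unless $X^{1/2-\eta}\le|w|\ll\sqrt X$.

Let $c(w)=\gcd(A,C)$, which divides $h$. If a prime $\varpi\mid dd'$ divides
$w$, it divides both $z$ and $z'$, so $|\varpi|^2$ divides $h$. In that case,
and also when $c(w)>H$, the inner sum in (\ref{zero}) vanishes. For all other
$w$, the coordinates of $dd'\bar w$ have greatest common divisor $c(w)$, and
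so $g_w\le2q\,c(w)$. For these $w$,
\[
\sum_{h\equiv h_w\,(g_w)}g_w\Psi(h)=H+O(c(w)).
\]
The squared distance from the origin to the line varies by $O(H)$ with $h$,
so $J(w,h)$ may be replaced by $J(w,0)$.

The sum of $J(w,0)$ over $c(w)=c$ is $O(X/c^2)$, and its sum over
$\varpi\mid w$ is $O(X/P)$. The double sum in (\ref{zero}) is therefore
$H\sum_{w\in\Lambda}J(w,0)+O(X\log H)$. Finally, comparing the sum with an
integral,
\[
\sum_{w\in\Lambda}J(w,0)=\frac1q\iint_{X<|z|^2\le2X}
\delta(|z'|^2-|z|^2)\,d^2z\,d^2z'+O(X^{1-\eta/2})
=\frac{\pi^2X}q+O(X^{1-\eta/2}).\qedhere
\]
\end{proof}

Let $g(k)=\nu_k$ on sparse shells and $g(k)=0$ otherwise. Put
$g_H(k)=H^{-1}\sum_{0\le h<H}g(k+h)$.

\begin{lemma}\label{L3}
$\sum_{X<k\le2X}(g_H(k)-\kappa\bar n)^2=o(X)$.
\end{lemma}

\begin{proof}
Give the pairs $(z,z')$ the probability proportional to their weight in
(\ref{pairs}) with $d=d'=1$. Write $\omega,\omega'$ for the values of
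$\omega$ at their norms. No prime of $\mathcal P$ divides both norms, since
they differ by a nonzero amount less than $P$. By H\"older's inequality, pairs
that violate (T1) contribute $O(P^{-1/2}(\log X)^{O(1)})$ to any fixed moment.
Summing (\ref{pairs}) over $d,d'$ shows that $(\omega)_i(\omega')_{i'}$ has
mean $\ell^{i+i'}+O((\log X)^{-1/3})$. As in Lemma \ref{L1}, $\omega$ and
$\omega'$ are asymptotically independent and normal. So both shells are sparse
with probability at most $\kappa^2+o(1)$. Therefore
\[
\sum_kg_H(k)^2=\frac1H\sum_kg(k)^2+\frac1H\sum_{k,k'}g(k)g(k')\Psi(k'-k)
\le(\kappa^2\bar n^2+o(1))X ,
\]
where the diagonal term is $o(X)$ by (\ref{sparse}). By Lemma \ref{L1},
$\sum_{X<k\le2X}g_H(k)=(\kappa\bar n+o(1))X$. Expanding the square finishes
the proof.
\end{proof}

\subsubsection{Spacings inside a sparse shell}

The next lemma uses the weight $2^{-\Omega}$, as in the work of Erd\H{o}s and
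Hall on close divisors (see \cite{HT}).

\begin{lemma}\label{L4}
Only $o(X)$ points $z$ on sparse shells have a partner $z'\ne z$ of the same
norm with $|\arg(z'/z)|\le\Delta:=L/\tau$.
\end{lemma}

\begin{proof}
Let $w=\gcd(z,z')$. Then $z=wv$ and $z'=\iota w\bar v$ with a unit $\iota$.
So $\arg v$ differs from a multiple of $\pi/4$ by a nonzero amount at most
$\Delta$. Call such a $v$ narrow. There are $O(\Delta Y)$ narrow $v$ with
$|v|^2\le Y$. Applying (H) to $f(k)=2^{-\Omega(k)}r(k)/4$ gives
\begin{equation}\label{half}
\sum_{0<|w|^2\le Y}2^{-\Omega(w)}\ll Y(\log2Y)^{-1/2}.
\end{equation}

Let $\Sigma(Y)$ be the sum of $2^{-\Omega(v)}$ over the narrow $v$ with
$Y/2<|v|^2\le Y$ that divide a point on a sparse shell. We claim that
\[
\Sigma(Y)\ll L^2\Delta Y(\log2Y)^{-1/2}.
\]
For $Y\le P^{3L}$ this follows from the count of narrow $v$. For larger $Y$,
(T1) and (T3) show that the primes $\varpi\mid v$ with $|\varpi|^2>P$ satisfy
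$\sum\log|\varpi|^2\ge\frac12\log Y$. Write $v=\varpi v'$ and sum over
$\varpi$ first. By (\ref{sector}) and (\ref{half}),
\[
\Sigma(Y)\log Y\ll\sum_{0<|v'|^2\le Y/P}2^{-\Omega(v')}
\frac{\Delta Y}{|v'|^2}\ll\Delta Y(\log Y)^{1/2},
\]
which proves the claim.

By (\ref{sparse}), $1\le\tau L^{-10}2^{-\Omega(v)-\Omega(w)}$. Summing over
dyadic $Y\le4X$, we bound the number of points in question by a constant times
\[
\tau L^{-10}\sum_Y\frac{L^2\Delta X}{\sqrt{\log(2Y)\log(8X/Y)}}
\ll L^{-7}X .\qedhere
\]
\end{proof}

\subsubsection{Asymptotic independence of the shells}\label{indep}

The small prime factors of nearby integers are almost independent, but we have
no such information on their large prime factors. We will take a union bound
over all possible effects of the large primes. The following lemma makes this
affordable.

\begin{lemma}\label{L5}
Let $\vartheta$ be uniform on $\T^\omega$, let $\Gamma:\T\to[-1,1]$ have mean
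zero, and let $\mathcal S\subset\{\pm1\}^\omega$. For every integer $m\ge1$,
\[
\mathbb E\Big(2^{-\omega}\sum_{s\in\mathcal S}\Gamma(s\cdot\vartheta)
\Big)^{2m}\le2^{4^m}m^{-\omega/2}.
\]
\end{lemma}

\begin{proof}
Expand the power as a sum over $s^{(1)},\dots,s^{(2m)}$. Suppose that one of
these vectors is not in the span of the others. Then some integer vector $n$
is orthogonal to the others but not to it. Averaging over the shifts
$\vartheta\mapsto\vartheta+\phi n$, $\phi\in\T$, shows that the term has mean
zero.

In each remaining term, every vector occurs in some linear relation. A generic
combination of these relations reads $\sum c_is^{(i)}=0$ with all $c_i\ne0$.
By (E), the $\omega$ columns $(s^{(1)}_l,\dots,s^{(2m)}_l)$ all lie in one
subset of $\{\pm1\}^{2m}$ of size at most $\binom{2m}m$. There are at most
$2^{4^m}$ subsets, so at most $2^{4^m}\binom{2m}m^\omega$ terms remain. Now
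use $4^{-m}\binom{2m}m\le m^{-1/2}$.
\end{proof}

Let $x_0$ be a uniform integer in $(X,2X]$, and let $\langle\cdot\rangle$
denote the average over $x\in[x_0,x_0+H]$. The resulting law of $x$ differs
from the uniform law on $(X,2X]$ by $o(1)$ in total variation. For a sparse
shell $k$, let $f_k(x)$ be the number of its levels in $x+U$, and put
\[
\xi_k=\min(f_k,1),\qquad
\bar f_k(x)=\nu_k\int_\T1_U(k+\epsilon k\sin^2\theta-x)\,
\frac{d\theta}{2\pi}.
\]
Define
\[
\mathcal E_j(x_0)=\sum\big|\langle(f_{k_0}-\bar f_{k_0})\,
\xi_{k_1}\cdots\xi_{k_j}\rangle\big|,
\]
where the sum is over distinct sparse shells $k_0,\dots,k_j$ with
$|k_i-x_0|\le2\tau$.

\begin{lemma}\label{L6}
Fix $U$, $j\ge0$ and $u\ge(2j+2)^2$. Then $\mathcal E_j(x_0)\to0$ in
probability.
\end{lemma}

\begin{proof}
Let $G=\xi_{k_1}\cdots\xi_{k_j}$, which takes the values $0$ and $1$. Let
$\Gamma(\theta)$ be the function
\[
\int_{x_0}^{x_0+H}1_U(k_0+\epsilon k_0\sin^2\theta-x)\,G(x)\,dx
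\]
minus its mean over $\T$. Then $|\Gamma|\le|U|$, the Lipschitz constant of
$\Gamma$ is $O(\tau)$, and
\begin{equation}\label{gam}
\langle(f_{k_0}-\bar f_{k_0})G\rangle=\frac1{4H}
\sum_{z\in\Lambda,\ |z|^2=k_0}\Gamma(\arg z).
\end{equation}

\emph{Step 1: there are few possible $\Gamma$.} Fix the shifts
$h_i=k_i-x_0$, and fix the $X^{1/u}$-smooth parts $D_i$ of $k_i$ for $i\ge1$.
The points of norm $k_i$ are the products $\beta\gamma$ with $|\beta|^2=D_i$
and $|\gamma|^2=k_i/D_i$. Since $k_i/D_i$ has at most $u$ prime factors, there
are at most $4\cdot2^u$ such $\gamma$.

Let $T=\lceil(\log X)^3\rceil$. Record the class modulo $q$ of each $\gamma$.
Record also, to within $1/T$, the argument of each $\gamma$, the number
$\epsilon x_0$, and an angle $\phi\in\T$. There are at most $(\log X)^{B_1}$
records, with $B_1=B_1(j,u)$.

A record determines the levels of the shells $k_1,\dots,k_j$, relative to
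$x_0$, to within $O(\tau/T)$. By (\ref{sparse}) there are $O(\tau)$ such
levels. So it determines $G(x_0+\cdot)$ to within $O(\tau^2/T)$ in $L^1$, and
$\Gamma(\phi+\cdot)$ to within $O(1/\log X)$ uniformly. Choose one
representative $\Gamma(\phi+\cdot)$ for each record that occurs. This gives a
family $\mathcal F$ of at most $(\log X)^{B_1}$ functions, which depends only
on the $h_i$ and the $D_i$.

\emph{Step 2: most shells $k_0$ sample all of them well.} For each
$p\in\mathcal P$ choose a prime $\varpi_p$ of norm $p$, with argument
$\theta_p$. Let $d=p_1\cdots p_\omega$ be the product of the primes of
$\mathcal P$ that divide $k_0$. By (T2), $L/2\le\omega\le2L$. By (T1), a point
of norm $k_0$ is uniquely a product of some $\beta$ of norm $k_0/d$ and, for
each $l$, one of $\varpi_{p_l},\bar\varpi_{p_l}$. Its argument is
$\arg\beta+\sum s_l\theta_{p_l}$ with $s\in\{\pm1\}^\omega$.

For a given $\beta$, the set $\mathcal S$ of those $s$ that give a point of
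$\Lambda$ depends only on the classes of $\beta$ and of the $\varpi_{p_l}$
modulo $q$. Hence $\mathcal S$ belongs to a fixed list of at most
$q^{2\omega+2}$ sets, and this list is invariant under permutations of $l$.

Let $m\ge2$ be a constant to be chosen, and put $\delta=e^{-L/m}$. Call $d$
\emph{bad} if
\[
\Big|2^{-\omega}\sum_{s\in\mathcal S}\Gamma^*\Big(\sum_ls_l\theta_{p_l}\Big)
\Big|>2\delta
\]
for some $\Gamma^*\in\mathcal F$ and some listed $\mathcal S$. Cut $\T$ into
$T$ equal arcs. Moving each $\theta_{p_l}$ within its arc changes the left
side by $O(\tau L/T)$, which is less than $\delta$. By (\ref{sector}), the sum
of $1/p$ over the $p\in\mathcal P$ with $\theta_p$ in one arc is at most
$C_0L/T$, with $C_0$ absolute. We may thus compare with uniform angles. Lemma
\ref{L5} and Markov's inequality give
\begin{equation}\label{bad}
\sum_{d\ \rm bad}\frac1d\ll_m\sum_{L/2\le\omega\le2L}
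\frac{(C_0L)^\omega}{\omega!}\,|\mathcal F|\,q^{2\omega+2}\,
\delta^{-2m}m^{-\omega/2}\ll(\log X)^{B_2-\frac14\log m}.
\end{equation}
Since $\delta^{-2m}=(\log X)^2$, the exponent $B_2$ does not depend on $m$.

\emph{Step 3: few $x_0$ meet a bad $d$.} The prime factors of $d$ exceed
$P>|h_i-h_0|>0$, so $d$ is prime to each $D_i$. By (T3),
$dD_1\cdots D_j\le X^{1/2}$. At most $2X/(d\,[D_1,\dots,D_j])$ integers $x_0$
therefore satisfy $d\mid x_0+h_0$ and all $D_i\mid x_0+h_i$, where the bracket
is the least common multiple. Moreover
$\sum_{D_i\le X}1/[D_1,\dots,D_j]\ll(\log X)^{2^j}$, and there are at most
$(\log X)^{j+1}$ choices of shifts. Take $m$ large in (\ref{bad}). Then for
all but $O(X/\log X)$ values of $x_0$, no term of $\mathcal E_j(x_0)$ has a
bad $d$.

\emph{Step 4: summation.} For such $x_0$, apply Step 1 with $\phi=\arg\beta$
and sum over $\beta$. This bounds (\ref{gam}) by $O(\delta\,r(k_0)/H)$. By
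Markov's inequality, $\sum_{|k-x_0|\le2\tau}r(k)\le L\tau$ for all but
$O(X/L)$ values of $x_0$. A sparse shell has $r(k)\ge2^{L-L^{2/3}}$. The
number of sparse shells in this range is then at most
\[
L\tau\,2^{-L+L^{2/3}}=e^{o(L)},
\]
by the upper bound in (\ref{regime}). Hence
$\mathcal E_j\ll e^{-L/m+o(L)}\to0$.
\end{proof}

There are countably many pairs $(j,U)$. By a diagonal argument, we choose
$u=u(X)\to\infty$ so slowly that the conclusion of Lemma \ref{L6} holds for
all of them. Lemmas \ref{L1}--\ref{L4} hold for any such choice.

\subsubsection{Proof of Theorem \ref{th1}}

For $1/L\le(x_0-k)/(\epsilon x_0)\le1-1/L$, define the arcsine kernel
\[
\psi(x_0,k)=\frac1{\pi\sqrt{(x_0-k)(\epsilon x_0-x_0+k)}} ,
\]
and put $\psi=0$ otherwise. Let $\mathcal K$ be the set of sparse shells with
$\psi(x_0,k)\ne0$. For $k\in\mathcal K$ and $x\in[x_0,x_0+H]$,
\begin{equation}\label{pk}
\bar f_k(x)=(1+O(1/L))\,p_k,\qquad p_k=|U|\,\nu_k\,\psi(x_0,k).
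\end{equation}
Since $\psi\ll\sqrt L/\tau$, (\ref{sparse}) gives $\max p_k\to0$. We also have
\[
\sum_k\psi(x_0,k)=1+o(1),\qquad\sum_{x_0}\psi(x_0,k)\ll1,\qquad
\sum_{x_0}|\psi(x_0,k)-\psi(x_0,k-h)|\ll\frac1L
\]
for $0\le h<H$. The third bound lets us replace $g$ by $g_H$ in
$\sum_kg(k)\psi(x_0,k)$, with an error of mean $o(1)$. The first two bounds
and Lemma \ref{L3} then give
\begin{equation}\label{sump}
\sum_{k\in\mathcal K}p_k\to\Theta\quad\text{in probability}.
\end{equation}

A level $\lambda(z)\in x+U$ satisfies
$\sin^2\arg z=(x_0-k)/(\epsilon x_0)+O(L^{-2})$. If its shell is sparse but
not in $\mathcal K$, then $z$ lies within an angle $O(L^{-1/2})$ of an axis.
There are only $o(X)$ such levels. If its shell is in $\mathcal K$, then
$\sin(2\arg z)\gg L^{-1/2}$. Two levels of that shell in $x+U$ thus have
arguments within $O(\sqrt L/\tau)$ of each other. By Lemma \ref{L4},
\begin{equation}\label{mult}
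\sum_{k\in\mathcal K}\langle f_k-\xi_k\rangle\to0\quad\text{in probability}.
\end{equation}
Consequently, with probability $1-o(1)$, the number of levels in $x+U$ equals
$N=\sum_{k\in\mathcal K}\xi_k$.

We compute $m_j=\langle(N)_j\rangle$ by a recursion of Chen--Stein type. Sums
are over $k\in\mathcal K$, and limits are in probability with respect to
$x_0$. Put $N_k=N-\xi_k$. Then $(N_k)_j$ is the sum of
$\xi_{k_1}\cdots\xi_{k_j}$ over distinct shells other than $k$, and
$(N)_{j+1}=\sum_k\xi_k(N_k)_j$. Lemma \ref{L6} and (\ref{pk}) give
\begin{equation}\label{rec}
m_{j+1}\le\sum_k\langle f_k(N_k)_j\rangle
=(1+o(1))\sum_kp_k\langle(N_k)_j\rangle+o(1).
\end{equation}
By induction and (\ref{sump}), every $m_j$ is bounded, and so is every sum in
(\ref{rec}). Since $(N)_j-(N_k)_j=j\,\xi_k(N_k)_{j-1}$,
\[
0\le\sum_kp_k\langle(N)_j-(N_k)_j\rangle\le j\,m_j\max_kp_k\to0 .
\]
The right side of (\ref{rec}) is therefore $\Theta m_j+o(1)$. The loss in the
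inequality of (\ref{rec}) is
\[
\sum_k\langle(f_k-\xi_k)(N_k)_j\rangle\le
\Big(\sum_k\langle f_k-\xi_k\rangle\Big)^{1/2}
\Big(\sum_k\langle f_k\,(N_k)_j^2\rangle\Big)^{1/2}.
\]
The first factor tends to zero by (\ref{mult}). The second is bounded, because
$(n)_j^2$ is a linear combination of the $(n)_i$ with $i\le2j$. Hence
$m_{j+1}=\Theta m_j+o(1)$ and $m_j\to\Theta^j$. The Poisson law is determined
by its moments, so the first assertion of Theorem \ref{th1} follows.

Return to the unfolded scale, and allow $t_0=-\infty$ again. Taking $U=(0,S)$
gives $E_X(S)\to e^{-\kappa S}$. If $s_i$ are the spacings in the window, then
\[
E_X(S)=\frac1X\sum_i(s_i-S)_++o(1).
\]
The first term on the right is convex in $S$, with right derivative
$-(1+o(1))(1-M_X(S))$. When convex functions converge to a differentiable
limit, their derivatives converge at interior points. This proves
(\ref{main}).\qed

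\subsubsection{Proof of Theorem \ref{th2}}

Fix $S_1,S_2>0$. Let $F(x)$ be the indicator that $(x,x+S_1)$ contains no
$e_i$, and let $G(x)$ be the indicator that $(x,x+S_2)$ contains no
$\tilde e_i$. Let $c=\rho_0/(1-\rho_0)$ range over a compact interval
$[c_1,c_2]\subset(0,\infty)$. Put $\varphi=F-e^{-\kappa S_1}$ on
$[c_1X,2c_2X]$ and $\varphi=0$ elsewhere. We may take $c_2/c_1$ to be a power
of 2, so that Theorem \ref{th1} applies throughout this range. We first show
that
\begin{equation}\label{mellin}
\hat\varphi(v)=\int\varphi(x)\,x^{iv}\,\frac{dx}x\to0
\quad\text{uniformly in }v\in\mathbb R .
\end{equation}

The function $\varphi$ is a bounded step function with $O(X)$ jumps, so
$\hat\varphi(v)\ll X/|v|$. It therefore suffices to treat $|v|\le RX$ for each
fixed $R$. For fixed $T$, we then have
$(x+s)^{iv}=x^{iv}e^{ivs/x}+O(1/X)$ for $0\le s\le T$. Averaging over these
shifts gives
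\[
|\hat\varphi(v)|\ll\frac1X\int Z(x)\,dx+o(1),\qquad
Z(x)=\sup_{\beta\in\mathbb R}\Big|\frac1T\int_0^T\varphi(x+s)e^{i\beta s}\,ds
\Big| .
\]
Expanding the square, as in van der Corput's inequality,
\[
Z(x)^2\le\frac2{T^2}\int_0^T|Z_h(x)|\,dh,\qquad
Z_h(x)=\int_0^{T-h}\varphi(x+s)\varphi(x+s+h)\,ds .
\]
The mean of $Z_h^2$ over $x$ is an integral of combinations of probabilities
that finite unions of intervals are empty. By Theorem \ref{th1}, it tends to
its value for a Poisson process of intensity $\kappa$. For $h>S_1$ that value
is $O(T)$: the terms at $s$ and $s'$ are orthogonal when $|s-s'|>S_1$, because
the leftmost factor is then independent of the other three and has mean zero.
Thus $\limsup_X\sup_{|v|\le RX}|\hat\varphi(v)|\ll T^{-1/4}$ for every $T$.
This proves (\ref{mellin}).

Plancherel's theorem for the Mellin transform now gives
\[
\int_{c_1}^{c_2}\Big|\frac1X\int_X^{2X}F(cx)G(x)\,dx
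-e^{-\kappa S_1}\tilde E_X(S_2)\Big|^2\frac{dc}c
\ll\sup_v|\hat\varphi(v)|^2\to0 .
\]
Both spectra have $O(X)$ levels in the relevant range. The expression inside
the modulus is therefore Lipschitz in $(S_1,S_2)$, uniformly in $c$ and $X$.
So its supremum over bounded $S_1,S_2$ tends to zero in measure. Setting
$S_1=\rho_0S$ and $S_2=(1-\rho_0)S$ gives (\ref{factor}).

Any sequence of values of $X$ has a subsequence along which (\ref{factor})
holds for all $S$ and almost every $\rho_0$. The convexity argument above
gives (\ref{mixed}) along that subsequence, and hence in measure.\qed

\subsection{Properties of the limit law}

The shells play the role of the components in \cite{MT}, and their weights
tend to zero. On a dense shell, at most $O(1+\tau/S)$ of the internal spacings
exceed $S$, which is a vanishing fraction. On the sparse shells, by Lemma
\ref{L4}, almost all internal spacings exceed $S$. By Lemma \ref{L1}, the
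weighted mean of the internal spacing distributions thus tends to
\begin{equation}
\bar\mu(S)=1-\Phi(t_0),\qquad S>0 .
\end{equation}
This limit does not depend on $a/b$. All three cases of \cite{MT} occur.
\begin{itemize}
\item Case 1, $t_0=+\infty$: we have $\bar\mu=0$. The rectangle has Poisson
spacings, and (\ref{mixed}) is the Berry--Robnik distribution.
\item Case 2, $t_0$ finite: we have $0<\bar\mu<1$. The law (\ref{mixed}) has
an atom of mass $\rho_0(1-\kappa)$ at $S=0$. The regular weight in its
exponent is $\kappa\rho_0$ instead of $\rho_0$, for small and large $S$ alike.
\item Case 3, $t_0=-\infty$: we have $\bar\mu=1$. Almost all spacings of the
rectangle tend to zero, and its levels leave no trace in the gap function.
\end{itemize}

These limits cannot be read off from the correlation functions of the full
spectrum. Since $\Lambda\supset q\Z[i]$, Ramanujan's formula
$\sum_{k\le Y}r(k)^2\sim4Y\log Y$ gives $\sum_{X<k\le2X}\nu_k^2\gg X\log X$.
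Apply the Cauchy--Schwarz inequality to each shell. It shows that the mean
square number of levels in an interval of fixed length is
$\gg(\log X)/(1+\tau)$, which tends to infinity under (\ref{regime}). The
number variance therefore diverges even in Case 1, where the spacings are
Poissonian.

Sarnak \cite{Sarnak} used a Baire argument to show that the spectral
statistics of topologically generic tori do not converge. Theorem \ref{th1}
exhibits a whole family of their limit points in the rectangular case.

\begin{corollary}
There is a dense $G_\delta$ set of $\alpha>0$ with the following property. For
every $\kappa\in[0,1]$ there is a sequence $X\to\infty$ along which the
spectrum of the fixed rectangle $\alpha$ satisfies
$M_X(S)\to1-\kappa e^{-\kappa S}$ for all $S>0$.
\end{corollary}

\begin{proof}
Fix $\alpha_0=a^2/b^2$ and an integer $n\ge2$. For small $\epsilon\ne0$ and
each $\kappa\in\{1/n,\dots,(n-1)/n\}$, choose a large $X$ with
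$\Phi(t)=\kappa$. This $X$ tends to infinity as $\epsilon\to0$. By Theorem
\ref{th1} and the monotonicity of $M_X$, there is an open punctured
neighbourhood $V_n(\alpha_0)$ of $\alpha_0$ in which, for all these $\kappa$,
\[
X>n,\qquad\sup_{1/n\le S\le n}|M_X(S)-1+\kappa e^{-\kappa S}|<1/n .
\]
The set $\bigcup_{\alpha_0}V_n(\alpha_0)$ is open and dense. The intersection
of these sets over $n$ has the required property.
\end{proof}

\section{Summary}

We have determined the level spacing distribution of a nearly rational
rectangular billiard throughout its passage from arithmetic degeneracy to
Poisson statistics. The passage takes place at
$|\epsilon|X=(\log X)^{\log2}\,2^{t\sqrt{\log\log X}}$. There a fraction
$1-\Phi(t)$ of the levels accumulates in dense shells, and the rest form a
Poisson process. This is the law of Makino and Tasaki with
$\bar\mu=1-\Phi(t)$. The independence on which their derivation rests is here
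a consequence of the arithmetic of the spectrum. For most area fractions, the
Berry--Robnik product rule with an arbitrary second chamber holds as well.

Numerical studies have found Poisson statistics for rectangles far from
rational, and clustering near rational ones \cite{BT,MT2,MMT,MM}. Case 2 was
reported there on numerical grounds, and Theorem \ref{th1} proves that it
occurs as a limit law. We give no rate of convergence. The small parameter is
a negative power of $\log\log X$, so close agreement with (\ref{kappa}) should
not be expected at computable energies.

The results have three limitations. First, the upper bound on $\tau$ in
(\ref{regime}) is needed in Step 4 of Lemma \ref{L6}. We do not treat larger
$\tau$, and we do not prove the Berry--Tabor conjecture for a fixed rectangle
that is typical in measure. Second, the unperturbed side ratio is rational;
other rational values of $\alpha$ would require other imaginary quadratic
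fields. Third, Theorem \ref{th2} concerns chambers separated by a wall, and
the random matrix form of the last factor in (\ref{mixed}) still depends on
surmise (i). Systems whose tori and chaotic regions share one connected domain
remain open.

\end{document}
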